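\documentclass[reqno,a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem*{theorema}{Theorem A}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\def\L{\Lambda}
\def\l{\lambda}

\begin{document}

\title[Sampling via an extremal determinant]{Sampling of signals with small spectrum via an extremal determinant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nitzan, Olevskii and Ulanovskii proved that the Paley--Wiener space
$PW_S$ has sampling sequences of nearly critical density, with a
bound proportional to the measure of $S$. We give a short proof, in
which the sampling points are found by maximizing one determinant.
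\end{abstract}

\maketitle

\section{Introduction}

For a measurable set $S\subset[0,2\pi]$, the Paley--Wiener space
$PW_S\subset L^2(\R)$ consists of the functions
\[
f(x)=\int_S \hat f(t)e^{ixt}\,dt,\qquad \hat f\in L^2(S).
\]
By the identities of Plancherel and Parseval,
\begin{equation}\label{pars}
\|f\|^2=2\pi\int_S|\hat f(t)|^2dt=\sum_{k\in\Z}|f(k)|^2.
\end{equation}
We say that $\L\subset\Z$ is a \emph{sampling sequence for $PW_S$
with bound} $B>0$ when
\begin{equation}\label{samp}
B\|f\|^2\leq\sum_{\l\in\L}|f(\l)|^2\qquad\forall f\in PW_S.
\end{equation}

The size of $\L$ will be measured by
\[
D(\L):=\lim_{N\to\infty}\frac{|\L\cap[x,x+N]|}{N},\qquad
D^\sharp(\L):=\lim_{N\to\infty}\frac{|\L\cap[-N,N]|}{2N},
\]
whenever these limits exist, the first one uniformly in $x$. For a
periodic $\L$, that is, a finite union of two-sided arithmetic
progressions, both exist and they coincide.

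Write $|S|$ for the Lebesgue measure of $S$ divided by $2\pi$. By a
theorem of Landau \cite{La}, the density of a sampling sequence is at
least $|S|$. In the model case $S=[0,2\pi/m]$, $\L=m\Z$, the density
and the best bound both equal $|S|$. Nitzan, Olevskii and Ulanovskii
\cite[Theorems 1 and 2]{NOU} showed that every spectrum behaves
almost as well. We prove their two theorems with the explicit constant
\[
C(d):=\Big(\frac{d}{2+d}\Big)^2 .
\]

\begin{theorem}
Let $d>0$, and let $S\subset[0,2\pi]$ be compact, $|S|>0$. Then
$PW_S$ has a periodic sampling sequence $\L\subset\Z$ with bound
$C(d)|S|$ and $D(\L)<(1+d)|S|$.
\end{theorem}

\begin{theorem}
Let $d>0$, and let $S\subset[0,2\pi]$ be measurable, $|S|>0$. Then
$PW_S$ has a sampling sequence $\L\subset\Z$ with bound $C(d)|S|$
and $D^\sharp(\L)<(1+d)|S|$.
\end{theorem}

The main difficulty is finite-dimensional. From a Parseval frame of
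$m$ vectors in $\C^n$, one has to select slightly more than $n$
vectors whose lower frame bound is of order $n/m$. In \cite{NOU} this
is derived from the sparsification theorem of Batson, Spielman and
Srivastava \cite{BSS}; see also \cite{BSU}. That theorem is proved by
adding weighted vectors one at a time, while two moving barriers
enclose the eigenvalues. Kozyrev and Osinsky \cite{KO} carry out the
iteration with one moving barrier and no weights. Xie and Xu \cite{XX}
make the selection by interlacing families of polynomials, followed by
a barrier estimate for the roots.

Our proof needs no iteration and no estimate of roots. We subtract the
desired bound from the frame operator and maximize the determinant,
paying a fixed factor for each vector used. The lower bound then holds
by construction, and one trace identity shows that few vectors were
used.

This argument occupies Section 2. In Section 3 we deduce Theorem 1 by
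the reduction to the Fourier matrix from \cite{NOU}, which we prove in
full. Theorem 2 follows in Section 4 by a direct passage to the limit.
Here Birkhoff's ergodic theorem takes the place of Ruzsa's theorem
\cite{R} and of the duality with Riesz sequences, both used in
\cite{NOU}. The last two sections are not needed for these proofs.
Section 5 obtains the upper bounds of \cite{NOU} from the same
argument, and Section 6 contains comments and questions.

Below, $|J|$ is the cardinality of a finite set $J$. Vectors in $\C^n$
are columns, $\langle w,v\rangle=v^*w$, and $\Id$ is the identity
matrix.

\section{An extremal determinant}

\begin{lemma}
Let $v_1,\dots,v_m\in\C^n$ satisfy $\sum_{j=1}^m v_jv_j^*=\Id$. For
any $\eps>0$ and $0<B<1$ there is a set $J\subset\{1,\dots,m\}$ such
that
\begin{equation}\label{lower}
B\|w\|^2\leq\sum_{j\in J}|\langle w,v_j\rangle|^2\qquad\forall w\in\C^n
\end{equation}
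and
\begin{equation}\label{size}
|J|\leq(1+\eps)\,\frac{\eps n+Bm}{\eps+B}.
\end{equation}
\end{lemma}

The case to keep in mind is $B=\eps^2n/m$, which gives
$|J|\leq(1+\eps)^2n$.

\begin{proof}
Call a set $J$ admissible if the matrix
\begin{equation}\label{M}
M_J:=\sum_{j\in J}v_jv_j^*-B\,\Id
=(1-B)\sum_{j\in J}v_jv_j^*-B\sum_{j\notin J}v_jv_j^*
\end{equation}
is positive definite. Admissible sets satisfy \eqref{lower}, and
$\{1,\dots,m\}$ is one of them. Choose an admissible $J$ which
maximizes
\[
(1+1/\eps)^{-|J|}\det M_J .
\]
Put $M=M_J$, $u_j=M^{-1/2}v_j$ and $r_j=\|u_j\|^2=v_j^*M^{-1}v_j$. The
matrix
\[
M\pm v_jv_j^*=M^{1/2}(\Id\pm u_ju_j^*)M^{1/2}
\]
has determinant $(1\pm r_j)\det M$, and it is positive definite
whenever $1\pm r_j>0$.

If $j\notin J$, then $J\cup\{j\}$ is admissible, so maximality gives
$r_j\leq1/\eps$.

If $j\in J$, then either $r_j\geq1$, or $J\setminus\{j\}$ is
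admissible and maximality gives $(1-r_j)(1+1/\eps)\leq1$. In both
cases $r_j\geq1/(1+\eps)$.

Now multiply \eqref{M} by $M^{-1}$ and take the trace:
\[
n=(1-B)\sum_{j\in J}r_j-B\sum_{j\notin J}r_j
\geq\frac{1-B}{1+\eps}\,|J|-\frac{B}{\eps}\,(m-|J|).
\]
Solving for $|J|$ gives \eqref{size}.
\end{proof}

\section{Proof of Theorem 1}

Given $\eps>0$, $0<B<1$ and $\sigma>0$, put
\begin{equation}\label{rho}
\rho:=(1+\eps)\,\frac{\eps\sigma+B}{\eps+B}.
\end{equation}
We prove the following claim in 3.1 and 3.2, and choose the parameters
in 3.3.

\begin{claim}
If $S\subset[0,2\pi]$ is compact and $0<|S|<\sigma$, then $PW_S$ has a
periodic sampling sequence $\L$ with bound $B$ and $D(\L)\leq\rho$.
\end{claim}

\noindent
3.1. For $m\in\N$, let $I$ be the set of those $r\in\{0,\dots,m-1\}$
for which the interval $[2\pi r/m,2\pi(r+1)/m]$ meets $S$, and let
$n=|I|$. These intervals cover $S$ and lie within distance $2\pi/m$ of
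it. As $S$ is compact, we can fix $m$ so large that $n/m\leq\sigma$.
The vectors
\[
v_j:=\frac1{\sqrt m}\big(e^{-2\pi ijr/m}\big)_{r\in I}\in\C^n,
\qquad j=1,\dots,m,
\]
satisfy $\sum_jv_jv_j^*=\Id$. Take $J$ from Lemma 1 and set
$\L:=J+m\Z$. By \eqref{size}, $D(\L)=|J|/m\leq\rho$.

\medskip\noindent
3.2. Let $f\in PW_S$. Extend $\hat f$ by zero outside $S$ and put
\[
w(t):=\big(\hat f(t+2\pi r/m)\big)_{r\in I},\qquad 0\leq t\leq 2\pi/m.
\]
Splitting the integral which defines $f$ along the intervals of 3.1,
we get
\[
f(j+km)=\sqrt m\int_0^{2\pi/m}\langle w(t),v_j\rangle\,
e^{ijt}e^{ikmt}\,dt,\qquad k\in\Z.
\]
Parseval's identity on $[0,2\pi/m]$, followed by \eqref{lower} and
\eqref{pars}, yields
\[
\sum_{\l\in\L}|f(\l)|^2
=2\pi\int_0^{2\pi/m}\sum_{j\in J}|\langle w(t),v_j\rangle|^2dt
\geq2\pi B\int_0^{2\pi/m}\|w(t)\|^2dt=B\|f\|^2.
\]
Claim 1 is proved.

\medskip\noindent
3.3. Take $\eps=d/(2+d)$ and $B=\eps^2|S|=C(d)|S|$, so that $0<B<1$.
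For $\sigma=|S|$, formula \eqref{rho} gives
\[
\rho\leq(1+\eps)^2|S|<\frac{1+\eps}{1-\eps}\,|S|=(1+d)|S|.
\]
Hence $\rho<(1+d)|S|$ also for some $\sigma>|S|$, and Theorem 1
follows from Claim~1.\qed

\section{Proof of Theorem 2}

\subsection{The ergodic theorem}
Inequality \eqref{samp} is preserved under pointwise limits of the
sets $\L$, but a bound on the density need not be. We therefore take a
limit of random translates, as in Furstenberg's correspondence
principle \cite{Fu}. The density is recovered from Birkhoff's theorem
(see \cite[Theorem 1.14]{W}, applied to $\tau$ and $\tau^{-1}$).

\begin{theorema}
Let $\tau$ be an invertible measure preserving transformation of a
probability space $(X,\mu)$, and let $g\in L^1(\mu)$. Then the
averages $\frac1{2N}\sum_{|k|\leq N}g\circ\tau^k$ converge almost
everywhere to an integrable function whose integral is $\int g\,d\mu$.
\end{theorema}

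\subsection{Passage to the limit}
With the parameters chosen in 3.3, Theorem 2 is a special case of the
next claim, where $\rho$ is again given by \eqref{rho}.

\begin{claim}
If $S\subset[0,2\pi]$ is measurable and $0<|S|<\sigma$, then $PW_S$
has a sampling sequence $\L$ with bound $B$ and
$D^\sharp(\L)\leq\rho$.
\end{claim}

\begin{proof}
Choose compact sets $K_1\subset K_2\subset\dots\subset S$ of positive
measure with $|S\setminus K_i|\to0$, and let $\L_i$ be the periodic
sequence which Claim 1 provides for $K_i$.

Regard subsets of $\Z$ as points of the compact metrizable space
$X=\{0,1\}^\Z$. The shift $\tau\L:=\L-1$ and the function
$g(\L):=\mathbf 1_\L(0)$ are continuous on $X$. Let $\mu_i$ be the
uniform probability measure on the finitely many integer translates of
$\L_i$. It is $\tau$-invariant, and $\int g\,d\mu_i=D(\L_i)\leq\rho$.
A subsequence of $(\mu_i)$ converges weakly to a $\tau$-invariant
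probability measure $\mu$, and $\int g\,d\mu\leq\rho$.

Let $E_p\subset X$ be the set of all sampling sequences for $PW_{K_p}$
with bound $B$. This set is closed: for each $f$ the right side of
\eqref{samp} is continuous in $\L$, because the series in \eqref{pars}
converges. It is translation invariant, as $PW_{K_p}$ is, and it
contains $\L_i$ for $i\geq p$. So $\mu_i(E_p)=1$ for $i\geq p$, and
since $E_p$ is closed, $\mu(E_p)=1$.

We have $g(\tau^k\L)=\mathbf 1_\L(k)$. By Theorem A, the density
$D^\sharp(\L)$ exists for $\mu$-almost every $\L$, and its mean is at
most $\rho$. Hence some $\L\in\bigcap_pE_p$ has
$D^\sharp(\L)\leq\rho$. For this $\L$, inequality \eqref{samp} holds
on $\bigcup_pPW_{K_p}$, which is dense in $PW_S$. By \eqref{pars},
both sides of \eqref{samp} are continuous in $f$, so it holds on all
of $PW_S$.
\end{proof}

\section{Upper bounds}

Theorems 3 and 4 of \cite{NOU} give fairly dense sequences with a
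small upper bound. Their proofs rely on another selection theorem, due
to Lunin \cite{Lu}. Since Lemma 1 allows $B$ to be close to $1$, we
obtain them by taking complements.

\begin{theorem}
Let $S\subset[0,2\pi]$ be measurable, $0<|S|<1$. There is
$\Gamma\subset\Z$ with $D^\sharp(\Gamma)>|S|$ and
\[
\sum_{\gamma\in\Gamma}|f(\gamma)|^2\leq4|S|\,\|f\|^2
\qquad\forall f\in PW_S.
\]
If $S$ is compact, then $\Gamma$ can be taken periodic.
\end{theorem}

\begin{proof}
If $|S|\geq1/4$, take $\Gamma=\Z$. Otherwise let $\eps=1$ and
$B=1-4|S|$. For $\sigma=|S|$, formula \eqref{rho} gives
$1-\rho=|S|/(1-2|S|)$. Hence $1-\rho>|S|$ for some $\sigma>|S|$. Take
$\L$ from Claim 2, or from Claim 1 if $S$ is compact. By \eqref{pars}
and \eqref{samp}, the set $\Gamma=\Z\setminus\L$ is as required.
\end{proof}

\section{Further remarks and open problems}

\subsection{Maximal determinants}
Selecting points by maximizing a determinant is an old device, familiar
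from Fekete points and from $D$-optimal designs \cite{Fe}. Comparing a
maximizer with its neighbours and summing the resulting inequalities
is the standard way to analyse such designs; see \cite{MSTX} and
\cite{LZ}. The latter paper also treats the least eigenvalue, by local
search for a different objective. The quantity $\tr M_J^{-1}$ is the
lower barrier potential of \cite{BSS}, and a trace computation like
ours is used in \cite{XX} to average characteristic polynomials.

What we have not seen elsewhere is the maximization of the
\emph{shifted} determinant over admissible sets of \emph{all}
cardinalities. The shift builds the least eigenvalue into the problem.
The free cardinality lets us add or delete a single vector, and this
bounds each $r_j$ separately.

\subsection{The choice of $\eps$}
Formula \eqref{rho} is equivalent to
\[
\sigma=\frac{a^2}{1+\eps}-\frac{b^2}{\eps},\qquad
a^2=\rho(1-B),\quad b^2=B(1-\rho).
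\]
For prescribed $0<B<\rho<1$ we may take $a>b>0$, and then
$\eps=b/(a-b)$ gives $\sigma=(a-b)^2$. Thus Claims 1 and 2 provide the
bound $B$ with density at most $\rho$ as soon as
\[
0<|S|<\Big(\sqrt{\rho(1-B)}-\sqrt{B(1-\rho)}\Big)^2.
\]
In the limit of large dimensions, this is the same relation as the one
obtained in \cite{XX} by interlacing families. So the shorter argument
gives the same asymptotic constants.

\subsection{Open problems}
\begin{itemize}
\item[1.] For compact $S$, Bownik and van Velthoven \cite{BV} found
sequences of density at most $(1+d)|S|$ whose lower and upper bounds
are both comparable to $|S|$, with constants depending on $d$; see
also \cite{NOU2}. These results rest on the solution of the
Kadison--Singer problem \cite{MSS}. Lemma 1 gives either bound, but on
different sequences. Is there an extremal problem, as simple as the
one in Section 2, which gives both at once?

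\item[2.] The limit in Section 4 controls $D^\sharp(\L)$ only. Can the
extremal argument be run directly on $\Z$, so as to give a sequence of
uniform density for every measurable $S$?
\end{itemize}

\end{document}
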